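# Finite-variance universality for high-dimensional logistic regression, with and without the Diaconis–Ylvisaker penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sterzinger (2026) found the proportional limit of the Diaconis–Ylvisaker penalised logistic estimator with a fitted intercept, for Gaussian covariates and a strictly positive penalty. We prove the same limit, with exponentially small failure probability, for all designs with independent standardised entries whose squares are uniformly integrable. For i.i.d. entries with a fixed law, finite variance suffices. We also cover the unpenalised maximum likelihood estimator (MLE) throughout the Candès–Sur region. In the same generality we prove asymptotic normality of null and non-null coordinates, and the rescaled chi-square limit of the likelihood ratio.

## 1. Model and results

### 1.1 Model

Let $\rho(t)=\log(1+e^t)$, let $p/n\to\kappa\in(0,1)$, and fix $d\ge0$ and $\alpha\in(0,1]$.

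**(A1)** The $n\times p$ matrix $A$, with rows $a_i$, has independent entries of mean 0 and variance 1. Their laws may depend on $n,i,j$, and the family $\{a_{ij}^2\}$ is uniformly integrable. The vectors $x_i\in\mathbb R^d$ are i.i.d. copies of a fixed vector $x$ with $Exx^\top=I_d$. The $U_i$ are i.i.d. uniform on $[0,1]$. These three families are independent.

**(A2)** The parameters $\theta_0,\theta_P\in\mathbb R^d$ and $B=[\beta_0,\beta_P]\in\mathbb R^{p\times2}$ are deterministic, with $\theta_0\to\theta_0^*$ and $\theta_P\to\theta_P^*$. The empirical law of the rows $b_j$ of $B$ converges in the Wasserstein distance $\mathcal W_2$ to the law of a vector $b$.

Put $\Gamma=Ebb^\top$, which may be singular. Then $B^\top B/p\to\Gamma$ and $\max_j\|b_j\|=o(\sqrt p)$. An intercept is the case $d=1$, $x\equiv1$. A general $x$ allows finitely many strong covariates with an arbitrary joint law.

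Define
$$q_i=B^\top a_i/\sqrt p,\qquad T_i=(x_i^\top\theta_0,\ x_i^\top\theta_P)+q_i,$$
$$Y_i=1\{U_i<\rho'(T_{i1})\},\qquad y_i=\alpha Y_i+(1-\alpha)\rho'(T_{i2}).\tag{1}$$
Let $z_i=(x_i,a_i)$ be the rows of $Z$, and write $w=(\theta,\beta/\sqrt p)$. The estimator $\hat w=(\hat\theta,\hat\beta/\sqrt p)$ minimises
$$L(w)=\sum_i\ell(z_i^\top w,y_i),\qquad \ell(\eta,y)=\rho(\eta)-y\eta .$$
For $\alpha<1$ this is the penalised estimator of [1]. For $\alpha=1$ it is the MLE.

To describe the limit, let $x$, $Q\sim N(0,\Gamma)$, $G\sim N(0,1)$ and a uniform $U$ be independent. Put $T=(x^\top\theta_0^*,x^\top\theta_P^*)+Q$, and define $Y,y$ as in (1). Given $\theta\in\mathbb R^d$, $v\in\operatorname{range}\Gamma$ and $\sigma,\lambda>0$, define $\xi,\eta,R,W$ by
$$\xi=x^\top\theta+v^\top Q+\sigma G,\qquad \eta+\lambda R=\xi,\qquad R=\rho'(\eta)-y,\qquad W=\frac{\rho''(\eta)}{1+\lambda\rho''(\eta)}.$$
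The state equations are
$$E[xR]=0,\qquad E[QR]=0,\qquad \lambda EW=\kappa,\qquad \lambda^2ER^2=\kappa\sigma^2.\tag{2}$$
For $x\equiv1$ these are the equations of [1], whose parameter $u$ is $\Gamma^{1/2}v$.

Let $\mathcal V$ be the linear span of $Q_1$ and the coordinates of $x$. Put $\bar Y=2Y-1$ and
$$\kappa_*=\min_{X\in\mathcal V}E\big(\bar Y(X+G)\big)_-^2 .$$
The minimum is attained, because $E(\bar YX)_-^2>0$ for every nonzero $X\in\mathcal V$. For $x\equiv1$, $\kappa_*$ is the Candès–Sur threshold [3]. Our main hypothesis is

**(H)** either $\alpha<1$, or $\alpha=1$ and $\kappa<\kappa_*$.

### 1.2 Previous results

*Gaussian designs.* Sur and Candès [2] and Zhao, Sur and Candès [4] obtained the limit theory of the MLE without an intercept, or with a negligible one. The case of a non-negligible intercept is conjectured in [4]. Koriyama and Bellec [5] proved that the no-intercept state equations are solvable exactly below the threshold.

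Sterzinger [1, Theorem 3.1] proved almost sure convergence of the intercept and of the empirical law of the slopes for $\alpha<1$, and also proved coordinatewise normality. That paper leaves unproved the case $\alpha=1$ (§2), the likelihood-ratio limit (§5.2), and universality, even for subgaussian entries (§6.2).

*Non-Gaussian designs.* Han [6] proved averaged universality for regularised logistic regression with subgaussian entries. Mallory, Huang and Austern [7] treat ridge-logistic risk under dependence, and Montanari et al. [8] treat max-margin classifiers. Under a Poincaré inequality, Zhang et al. [9] treat strongly convex and Lasso penalties, and Louart [10] proves a central limit theorem for strongly convex losses with a quadratic penalty.

Park and Lee [11], studying prediction error, obtain existence and score limits for the unpenalised fit with an intercept in designs with independent null coordinates. We claim no priority for those conclusions in their setting.

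### 1.3 New results

Write "whp" for "with probability tending to one".

**Theorem 1.** Assume (A1) and (A2).

(a) Under (H), the equations (2) have a unique solution $(\theta^*,v^*,\sigma^*,\lambda^*)$. The estimator exists and is unique whp, and $\mathfrak d(\hat w)\to0$ in probability, where
$$\mathfrak d(w)=\|\theta-\theta^*\|+\mathcal W_2\Big(\frac1p\sum_j\delta_{(\beta_j,b_j)},\ \operatorname{Law}(b^\top v^*+\sigma^*G,\ b)\Big)$$
and $G$ is independent of $b$.

(b) Assume (H) and $Ee^{t\|x\|}<\infty$ for some $t>0$, as holds for an intercept. For each $\varepsilon>0$ there is $c>0$ such that, for all large $n$, with probability at least $1-e^{-cn}$, the estimator exists, is unique, and satisfies $\mathfrak d(\hat w)\le\varepsilon$.

(c) If $\alpha=1$ and $\kappa\ge\kappa_*$, then (2) has no solution. For every $M$, whp $L$ has no minimiser of norm at most $M$.

Part (b) contains [1, Theorem 3.1]. Since it holds along every sequence satisfying (A2), a diagonal argument makes it uniform over parameters sufficiently close to their limits. One may therefore condition on random parameters and apply Borel–Cantelli. Convergence in $\mathcal W_2$ then gives convergence for all pseudo-Lipschitz test functions of order two.

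Uniform integrability cannot simply be dropped. If $a_{ij}=\pm\sqrt n$ with probability $1/(2n)$ each and is otherwise zero, then $A$ has a zero column whp.

At the solution of (2), define $\mu\in\mathbb R^2$ by
$$\mu_1=\frac{\lambda^*}{\kappa}E\big[(\rho'(T_1)-Y)R\big],\qquad \mu_2=\frac{(1-\alpha)\lambda^*}{\kappa}E\big[\rho''(T_2)(1-\lambda^*W)\big].$$
Lemma 7 shows that $\mu_1>0$ and $\Gamma\mu=\Gamma v^*$. In particular $\mu=v^*$ when $\Gamma$ is invertible. For $I\subset\{1,\dots,p\}$ let $\Lambda_I(u)=\inf_{\beta_I=u}L-\inf L$.

**Theorem 2.** Assume (A1), (A2) and (H). Let $I=I_n$ be deterministic sets of fixed size $k$, with $B_I=(b_j^\top)_{j\in I}$ bounded. Then
$$\hat\beta_I-B_I\mu\Rightarrow N(0,\sigma^{*2}I_k).$$
For every bounded deterministic sequence $u_n$,
$$2\Lambda_I(u_n)=\|\hat\beta_I-u_n\|^2/\lambda^*+o_P(1).$$
In particular, $2\Lambda_I(B_I\mu)\Rightarrow(\sigma^{*2}/\lambda^*)\chi^2_k$. Moreover, in probability,
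$$\hat\lambda:=\operatorname{tr}\big(\nabla^2L(\hat w)^{-1}\big)\to\lambda^*,\qquad \hat\sigma^2:=\frac{\hat\lambda^2}{p}\sum_i(\rho'(z_i^\top\hat w)-y_i)^2\to\sigma^{*2}.$$

For example, the MLE under $\beta_{0,I}=0$ satisfies $2\hat\lambda\Lambda_I(0)/\hat\sigma^2\Rightarrow\chi_k^2$, and this statistic has no unknown parameters. Bellec [16] gave estimators of this type for Gaussian designs.

The next corollary gives the limits with an intercept conjectured in [4], and the likelihood-ratio limit proposed in [1], for arbitrary Gaussian covariance.

**Corollary 3.** Let $x\equiv1$, and replace $a_i/\sqrt p$ by i.i.d. $N(0,\Sigma_n)$ vectors with $\Sigma_n\succ0$. Suppose that $\theta_0,\theta_P$ converge, $B^\top\Sigma_nB\to\Gamma$, and (H) holds. For $|I|=k$ put $C_I=((\Sigma_n^{-1})_{II})^{-1}$, and suppose $\sqrt p\,C_I^{1/2}B_I$ is bounded. Then $\hat\theta\to\theta^*$ in probability, and
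$$\sqrt p\,C_I^{1/2}(\hat\beta_I-B_I\mu)\Rightarrow N(0,\sigma^{*2}I_k),\qquad 2\Lambda_I(B_I\mu)\Rightarrow(\sigma^{*2}/\lambda^*)\chi_k^2 .$$

**Method.** We leave out rows and columns, as in El Karoui [12], and use local strong convexity, as in Sur, Chen and Candès [13]. We use no Gaussian comparison theorem. Under (A1), $\|A\|_{\rm op}$ can be far larger than $\sqrt n$, so we use an $\ell_2\to\ell_1$ bound together with a primal–dual error bound for a Newton step. Non-null coordinates are handled by contiguity. The exponential bound comes from Hamming concentration, applied once to rows and once to columns.

## 2. Preliminaries

Constants $c,C$ may change from line to line. The loss is 1-Lipschitz in $\eta$ and satisfies
$$(1-y)\eta_++y\eta_-\le\ell(\eta,y)\le\log2+|\eta|.\tag{3}$$

**Lemma 4.** Let $\zeta$ consist of $m$ distinct entries of $A$, possibly together with one vector $x_i$. The following hold uniformly in the choice of entries.

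(a) There is a function $\omega(K)\to0$ such that $E[(c^\top\zeta)^2;\,|c^\top\zeta|>K]\le\omega(K)$ for all $m$ and all $\|c\|\le1$.

(b) If $\sum_l\|c_l\|^2=O(1)$ and $\max_l\|c_l\|\to0$, then $t=(c_l^\top\zeta)_l$ satisfies $\|t\|_\infty\le\|t\|_3=o_P(1)$.

(c) If $m\to\infty$ and $\|N\|_{\rm op}=O(1/m)$, then $E|\zeta^\top N\zeta-\operatorname{tr}N|\to0$.

*Proof.* Given $\varepsilon>0$, truncate and recentre to write each entry as $a'+a''$. Here $a'$ is bounded in terms of $\varepsilon$, both parts are centred, and $Ea''^2\le\varepsilon^2$. Truncate $x_i$ as well. Then $c^\top\zeta$ is the sum of a variable with fourth moment at most $C_\varepsilon$ and one with $L^2$ norm $O(\varepsilon)$. This gives (a).

For (b), $E\|t\|^2=O(1)$, and
$$P(\|t\|_\infty>\varepsilon)\le\varepsilon^{-2}\,\omega\big(\varepsilon/\max_l\|c_l\|\big)\sum_l\|c_l\|^2\to0 .$$
Now use $\|t\|_3^3\le\|t\|_\infty\|t\|^2$.

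For (c), let $\zeta'$ have entries $a'$, with zero in place of $x_i$. Then $\zeta'^\top N\zeta'$ has variance at most $C_\varepsilon\|N\|_F^2\to0$ and mean $\operatorname{tr}N+O(\varepsilon)+o(1)$. By Cauchy–Schwarz, it differs from $\zeta^\top N\zeta$ by $O(\varepsilon)+o(1)$ in $L^1$. ∎

**Lemma 5.** There are positive constants $C_0,c_0,\varepsilon_0$, constants $c_M>0$, and a sequence $\delta_n\to0$ such that the following hold whp.

**(G1)** $\|Z^\top s\|\le C_0\sqrt{n\|s\|_1}+\delta_nn$ for all $s\in[-1,1]^n$. Hence, with $C_1=C_0+1$, for all $S$ and $u$,
$$\sum_{i\in S}|z_i^\top u|\le(C_0\sqrt{n|S|}+\delta_nn)\|u\|,\qquad \|Zu\|_1\le C_1n\|u\|.$$

**(G2)** $\sum_{i\notin S}|z_i^\top u|\ge c_0n\|u\|$ for all $u$ and all $|S|\le2\varepsilon_0n$.

**(G3)** $\sum_{i\notin S}\rho''(z_i^\top w)z_iz_i^\top\succeq c_MnI$ for all $M$, all $\|w\|\le M$ and all $|S|\le\varepsilon_0n$.

**(G4)** The set $\mathcal H=\{i:\|z_i\|^2>2n\}$ satisfies $\sum_{i\in\mathcal H}\|z_i\|^2\le\delta_nn^2$. Hence $|\mathcal H|\le\delta_nn$, $\max_i\|z_i\|=o(n)$, and $\sum_{i\in S}\|z_i\|^2\le2n|S|+\delta_nn^2$ for all $S$.

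*Proof of (G1).* Split $A=A'+A''$ by truncating at $n^{1/4}$ and recentring. The entries of $A''$ have variance at most $\epsilon_n^2\to0$.

We use [17, Corollary 3.12 and Remark 3.13]. It states that a symmetric $m\times m$ matrix with independent centred entries bounded by $K$, and row variance sums at most $s^2$, has norm at most $Cs+t$ except with probability $me^{-ct^2/K^2}$. Applied to the symmetric dilation of $A'$, it gives $\|A'\|_{\rm op}\le C\sqrt n$ whp. The matrix with rows $x_i$ obeys the same bound by the law of large numbers.

Symmetrisation and contraction, with independent random signs $s_i$, give
$$E\sup_{\|u\|\le1}\|A''u\|_1\le n\epsilon_n+2E\Big\|\sum_is_ia_i''\Big\|\le3n\epsilon_n .$$
Markov's inequality and $\|s\|^2\le\|s\|_1$ now give (G1).

*Proof of (G2).* By (G1), it suffices to treat $S=\emptyset$ and then take $\varepsilon_0$ small. We split the unit sphere as in [15].

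Lemma 4(a) and $E(z_i^\top u)^2=1$ give $E\min(|z_i^\top u|,1)\ge c_1>0$ for unit $u$. By Hoeffding's inequality,
$$P(\|Zu\|_1\le c_1n/2)\le e^{-c_1^2n/2}.$$
Put $r=c_1/(8C_1)$. For small $s>0$, the set $\mathcal S$ of unit vectors with at most $sn$ nonzero coordinates has an $r$-net of size at most $e^{c_1^2n/4}$. A union bound and (G1) show that, whp, $\|Zu\|_1\ge c_1n/4$ for every $u$ within distance $r$ of $\mathcal S$.

Now let $u$ be a unit vector farther than $r$ from $\mathcal S$. Delete its $\lfloor sn\rfloor$ largest coordinates and its first $d$ coordinates. The remainder has Euclidean norm at least $r/2-o(1)$ and supremum norm at most $(sn)^{-1/2}$. Condition on the deleted coordinates of $z_i$ and apply Lindeberg's theorem. For fixed $t>0$ and large $n$, this gives $P(|z_i^\top u|\le t)\le2t/r$, uniformly in $i$ and $u$.

Fix $\kappa<\kappa_1<\kappa_2<1$. For $t<r/2$ it follows that
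$$P\big(\|Zu\|_1<(1-\kappa_2)tn\big)\le2^n(2t/r)^{\kappa_2n}.$$
The set of such $u$ contains a $(1-\kappa_2)t/(2C_1)$-net of itself of size at most $(C/t)^{\kappa_1n}$. For small $t$ the union bound tends to zero. By (G1), the lower bound extends from the net to the whole set with a loss of a factor 2.

*Proof of (G3).* By (G1), at most $\varepsilon_0n$ indices have $|z_i^\top w|>C_1M/\varepsilon_0$. Add them to $S$, and apply (G2) and Cauchy–Schwarz. This gives $c_M=c_0^2\rho''(C_1M/\varepsilon_0)$.

*Proof of (G4).* For large $n$ and $i\in\mathcal H$, we have $\|z_i\|^2\le2\big|\|z_i\|^2-p-d\big|$. By Lemma 4(c), the right side has expectation $o(n)$, uniformly in $i$. Apply Markov's inequality. ∎

The next lemma uses the self-concordance inequality $|\rho'''|\le\rho''$ (see Bach [14]), which implies
$$e^{-|s|}\le\rho''(\eta+s)/\rho''(\eta)\le e^{|s|}.\tag{4}$$

**Lemma 6 (Newton step).** Let $Z$ be any matrix, and let $\eta,h,g$ be vectors of matching sizes. Put $D=\operatorname{diag}(\rho''(\eta_l))$, and suppose $H=Z^\top DZ$ is invertible. Define
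$$\mathfrak B(t)=\sum_l\big[\rho(\eta_l+t_l)-\rho(\eta_l)-\rho'(\eta_l)t_l\big],\qquad \Phi(\Delta)=\mathfrak B(h+Z\Delta)-g^\top\Delta .$$
Define $\Phi_2$ in the same way with $t^\top Dt/2$ in place of $\mathfrak B(t)$. Its minimiser is $\Delta_0=H^{-1}(g-Z^\top Dh)$. If $t=h+Z\Delta_0$ satisfies $\|t\|_\infty<1$, then
$$\Phi_2(\Delta_0)-\|t\|_3^3\le\inf\Phi\le\Phi(\Delta_0)\le\Phi_2(\Delta_0)+\|t\|_3^3 .$$

*Proof.* Integrating (4) twice bounds the $l$-th term of $\mathfrak B$:
$$D_l(e^{-|s|}-1+|s|)\le\mathfrak B_l(s)\le D_l(e^{|s|}-1-|s|).$$
The upper bound of the lemma follows. For $|a|<1$,
$$\sup_s\{as-(e^{-|s|}-1+|s|)\}=|a|+(1-|a|)\log(1-|a|)\le a^2/2+|a|^3 .$$
Taking $a=t_l$ and summing gives, for every $\Delta$,
$$\Phi(\Delta)\ge t^\top D(h+Z\Delta)-g^\top\Delta-t^\top Dt/2-\|t\|_3^3 .$$
Since $Z^\top Dt=g$, the right side does not depend on $\Delta$. Evaluate it at $\Delta_0$. ∎

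We also need three stability facts.

*Changing predictors.* Suppose $y'$ is generated by (1) from the same $U_i$ and other predictors $T_i'$. For $\tau>0$,
$$\|y-y'\|_1\le\tau n+\#\{i:\|T_i-T_i'\|>\tau\}+N_\tau,\tag{5}$$
where $N_\tau=\#\{i:|U_i-\rho'(T_{i1})|\le\tau\}$. Hoeffding's inequality gives $P(N_\tau>3\tau n)\le e^{-2\tau^2n}$.

*Changing rows.* Suppose a second data set satisfies (G1), has loss $L'$, and differs from ours in at most $sn$ observations, where $s\le1$. Dropping those observations and using (3) gives
$$L(w)\ge L'(w)-C(\sqrt s+\delta_n)(1+\|w\|)n .\tag{6}$$
This requires no assumption on our own data.

*Hamming concentration* [18, Proposition 2.1.1]. For an event $\mathcal G$ in a product of $N$ probability spaces,
$$P(\text{Hamming distance to }\mathcal G\ge t)\le e^{-t^2/N}/P(\mathcal G).\tag{7}$$

### A boundedness condition

Consider the condition

**(C)** for some $M$, whp $\min_{\|w\|=M}L(w)\ge2n$.

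It holds when $\alpha<1$, by a coercivity argument as in [1]. Indeed, for large $K$, whp all but $\varepsilon_0n$ indices have $|T_{i2}|\le K$. For these indices $\min(y_i,1-y_i)\ge(1-\alpha)\rho'(-K)$. Then (3) and (G2) give $L(w)\ge cn\|w\|$.

Since $L(0)=n\log2$, (C) and (G3) imply that whp $\hat w$ exists, is unique, and has norm below $M$. By (G1), deleting a row or changing $y$ by $o(n)$ in $\ell_1$ changes $L$ by $o(n)$ on this ball. The same conclusion therefore holds simultaneously for all fits modified in these ways, including fits restricted to coordinate subspaces.

Undefined fits and inverses are set to zero. Whenever we condition on part of the data, we work on the event that this part satisfies the bounds being used. That event is measurable with respect to the conditioning and holds whp.

## 3. The state equations

Implicit differentiation gives $\partial R/\partial\xi=W$ and $\partial R/\partial y=-(1-\lambda W)<0$. Gaussian integration by parts therefore gives
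$$E[GR]=\sigma EW.\tag{8}$$

**Lemma 7.** The system (2) has at most one solution. At a solution, $\mu_1>0$ and $\Gamma\mu=\Gamma v$. If $\alpha=1$ and a solution exists, then $\kappa<\kappa_*$.

*Proof.* At a solution put $r=(ER^2)^{1/2}=\sigma\sqrt\kappa/\lambda$. By (8), $E[GR]=\sqrt\kappa\,r$.

Construct two solutions from the same $(x,Q,G,U)$. For $a,a'\in\{1,2\}$,
$$E[\eta_aR_{a'}]=\sigma_aE[GR_{a'}]-\lambda_aE[R_aR_{a'}]=\lambda_a\big(r_ar_{a'}-E[R_aR_{a'}]\big).$$
This is zero for $a=a'$ and nonnegative otherwise. Hence $E[(\eta_1-\eta_2)(R_1-R_2)]\le0$. Since $\rho'$ is strictly increasing, $\eta_1=\eta_2$ almost surely. For fixed $\eta$, the quantity $\lambda W$ is strictly increasing in $\lambda$, so $\lambda_1=\lambda_2$. Thus $\xi_1=\xi_2$, which identifies $\theta$, $v$ and $\sigma$.

Let $R^{(1)}<R^{(0)}$ be the values of $R$ at $Y=1$ and $Y=0$. Then
$$E[(\rho'(T_1)-Y)R]=E[\rho''(T_1)(R^{(0)}-R^{(1)})]>0,$$
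so $\mu_1>0$. Differentiating $\bar R=\rho'(T_1)R^{(1)}+(1-\rho'(T_1))R^{(0)}$ in $Q$ gives $E\nabla_Q\bar R=(\kappa/\lambda)(v-\mu)$. Integration by parts yields
$$0=E[QR]=(\kappa/\lambda)\Gamma(v-\mu).$$

If $\alpha=1$, then $R=-\bar Y|R|\ne0$. For every $X\in\mathcal V$,
$$\sqrt\kappa\,r=E[(X+G)R]<E\big[(\bar Y(X+G))_-|R|\big]\le r\big(E(\bar Y(X+G))_-^2\big)^{1/2}.$$
Taking the minimising $X$ gives $\kappa<\kappa_*$. ∎

## 4. Leaving out one observation

Write
$$\hat\eta_i=z_i^\top\hat w,\qquad R_i=\rho'(\hat\eta_i)-y_i,\qquad D_i=\rho''(\hat\eta_i),\qquad H=Z^\top DZ,\qquad \Pi=ZH^{-1}Z^\top D .$$
Put $V_i=(x_i,q_i,T_i,Y_i,y_i,\hat\eta_i)$ and $V=(x,Q,T,Y,y,\eta)$.

**Proposition 8.** Assume (A1), (A2) and (C). Then (2) has a solution, and in probability:

(i) $\hat\theta\to\theta^*$, $\|\hat\beta\|^2/p\to v^{*\top}\Gamma v^*+\sigma^{*2}$, and $\hat\lambda\to\lambda^*$;

(ii) $n^{-1}\sum_if(V_i)\to Ef(V)$ for every continuous $f$ of at most linear growth;

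(iii) $n^{-1}\sum_i\big|\Pi_{ii}-\lambda^*D_i/(1+\lambda^*D_i)\big|\to0$.

*Proof.* **Step 1: no slope is large.** Generate $y^j$ with $b_j$ replaced by zero. Let $w^j$ be the fit to $y^j$ subject to $\beta_j=0$. By (G1), the total change in the predictors $T_i$ is at most $C_1n\|b_j\|/\sqrt p=o(n)$, uniformly in $j$. Hence (5) gives $\max_j\|y-y^j\|_1=o_P(n)$.

The residual vector $R^j=\rho'(Zw^j)-y^j\in[-1,1]^n$ is independent of the column $A_j$. Lemma 4(a) gives
$$P\big(\max_j|A_j^\top R^j|>\varepsilon n\big)\le\frac{p\,\omega(\varepsilon\sqrt n)}{\varepsilon^2n}\to0 .$$
By (G1), therefore, $\|\nabla L(w^j)\|\le|A_j^\top R^j|+\|Z^\top(y^j-y)\|=o_P(n)$, uniformly in $j$. By (G3), $\max_j\|\hat w-w^j\|=o_P(1)$. In particular,
$$\|\hat\beta\|_\infty=o_P(\sqrt p).\tag{9}$$

**Step 2: the fitted predictor.** In Steps 2–4 the probability estimates are uniform in the deterministic index $i$. Let $\mathcal F_i$ be generated by the other observations. Let $w^{(i)}$ be their fit and $H_i\succeq cnI$ its Hessian.

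For $l\ne i$ put $t_l=z_l^\top H_i^{-1}z_i$. Given $\mathcal F_i$, these are linear forms in $z_i$ with coefficient norms at most $\|z_l\|/(cn)$. By (G4) and Lemma 4(b), $\|t\|_3=o_P(1)$.

Apply Lemma 6 to the other rows, with base point $(z_l^\top w^{(i)})_{l\neq i}$, $h=0$ and $g=-R_iz_i$. The score equations show that $\hat w-w^{(i)}$ minimises $\Phi$. Since $|R_i|\le1$, the lemma gives $\Phi(\Delta_0)-\inf\Phi=o_P(1)$. By (G3),
$$\hat w-w^{(i)}=-R_iH_i^{-1}z_i+o_P(n^{-1/2})\tag{10}$$
in Euclidean norm. As $\|z_i\|=O_P(\sqrt n)$, we obtain $\|\hat w-w^{(i)}\|=O_P(n^{-1/2})$ and
$$\hat\eta_i+(z_i^\top H_i^{-1}z_i)R_i=z_i^\top w^{(i)}+o_P(1).\tag{11}$$

**Step 3: the leverage.** By (10), $\epsilon:=\max_{l\notin\mathcal H\cup\{i\}}|z_l^\top(\hat w-w^{(i)})|=o_P(1)$. Define the $\mathcal F_i$-measurable matrices
$$H^-=\sum_{l\notin\mathcal H\cup\{i\}}\rho''(z_l^\top w^{(i)})z_lz_l^\top,\qquad H^+=H^-+\sum_{l\in\mathcal H\setminus\{i\}}z_lz_l^\top .$$
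By (4), both $H_i$ and $\tilde H_i:=H-D_iz_iz_i^\top$ lie between $e^{-\epsilon}H^-$ and $e^{\epsilon}H^+$.

We have $H^-\succeq cnI$, and $H^+-H^-$ has rank $o(n)$. The traces of the inverses of $H^-$ and $H^+$ therefore differ by $o(1)$. Apply Lemma 4(c) to these two inverses. It follows that
$$z_i^\top H_i^{-1}z_i,\qquad z_i^\top\tilde H_i^{-1}z_i,\qquad \operatorname{tr}H_i^{-1},\qquad \operatorname{tr}\tilde H_i^{-1}$$
agree up to $o_P(1)$. The last quantity is $\hat\lambda+O(1/n)$, because $H-\tilde H_i$ has rank at most one. The Sherman–Morrison formula now gives
$$\Pi_{ii}=\frac{\hat\lambda D_i}{1+\hat\lambda D_i}+o_P(1).\tag{12}$$
Both $\Pi_{ii}$ and the fraction lie in $[0,1]$, so the error also tends to zero in $L^1$.

**Step 4: empirical averages.** Let $\Theta_n=(\hat\theta,\ p^{-1}[B,\hat\beta]^\top[B,\hat\beta],\ \hat\lambda)$. It lies whp in a fixed compact set $\mathcal K$ of triples $(\theta,\Sigma,\lambda)$ with $\Sigma\succeq0$ and $\lambda\ge0$. Its leave-one-out version $\Theta^{(i)}$ equals $\Theta_n+o_P(1)$.

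For any such triple $\Theta$, construct $V$ as in Section 1, taking $(Q,\xi-x^\top\theta)\sim N(0,\Sigma)$ independent of $(x,U)$. Let $F(\Theta)=E_\Theta f(V)$, which is continuous in $\Theta$.

First let $f$ be bounded and Lipschitz. By (9), (10) and Lindeberg's theorem, the conditional law of $[B,\beta^{(i)}]^\top a_i/\sqrt p$ given $\mathcal F_i$ is asymptotically Gaussian with the same covariance. The solution of $\eta+\lambda(\rho'(\eta)-y)=\xi$ is continuous in $y$ and 1-Lipschitz in each of $\xi$ and $\lambda$. Integrating out $U_i$ removes the discontinuity in $Y_i$. Thus (11) and Step 3 give
$$E[f(V_i)\mid\mathcal F_i]=F(\Theta^{(i)})+o_P(1).$$

Put $\Xi=n^{-1}\sum_lf(V_l)-F(\Theta_n)$. Its leave-one-out version $\Xi^{(i)}$ is $\mathcal F_i$-measurable, and equals $\Xi+o_P(1)$ by (10) and (G1). All these variables are bounded, so
$$E\Xi^2=\frac1n\sum_iE\Big[\Xi^{(i)}\big(f(V_i)-F(\Theta^{(i)})\big)\Big]+o(1)\to0 .$$

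The conclusion $\Xi=o_P(1)$ extends by truncation and approximation to continuous $f$ of linear growth. Indeed, $x_i,q_i,T_i$ have bounded second moments, and two applications of (G1) give
$$n^{-1}\sum_i|\hat\eta_i|\,1\{|\hat\eta_i|>K\}\le CK^{-1/2}+o(1).$$

**Step 5: identification.** We have the exact identities $Z^\top R=0$ and $\operatorname{tr}\Pi=p+d$. The first gives $\sum_ix_iR_i=0$, $\sum_iq_iR_i=0$ and $\sum_i\hat\eta_iR_i=0$. By Step 4 and (12), the continuous functions
$$E_\Theta[xR],\qquad E_\Theta[QR],\qquad E_\Theta[\eta R],\qquad \lambda E_\Theta W-\kappa,\qquad E_\Theta[QQ^\top]-\Gamma$$
all tend to zero in probability at $\Theta=\Theta_n$. For the fourth, we use that $\lambda D_i/(1+\lambda D_i)$ is uniformly Lipschitz in $\lambda$.

By compactness, these functions have a common zero in $\mathcal K$, and $\Theta_n$ approaches their zero set in probability. At a zero, write $\xi=x^\top\theta+v^\top Q+\sigma G$ with $v\in\operatorname{range}\Gamma$ and $\sigma\ge0$. The fourth equation forces $\lambda>0$. By (8),
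$$0=E[\eta R]=\sigma^2\kappa/\lambda-\lambda ER^2 .$$
Also $ER^2>0$, since otherwise $y=\rho'(\xi)$ would be a function of $(x,Q,G)$. Hence $\sigma>0$, and the zero solves (2). By Lemma 7 it is unique. This proves (i), and (ii) and (iii) follow from Step 4 and (12). ∎

## 5. The maximum likelihood estimator

We use the following consequence of (G3). If $\|w_0\|\le M$ and $\|\nabla L(w_0)\|\le c_{M+1}n/2$, then for all $w$,
$$L(w)\ge(\|w-w_0\|-1)\,c_{M+1}n/2 .\tag{13}$$
Indeed, along any unit ray from $w_0$, the derivative of $L$ at distance 1 is at least $c_{M+1}n/2$. Convexity and $L\ge0$ then give (13).

**Proposition 9.** If $\alpha=1$ and $\kappa<\kappa_*$, then (C) holds.

*Proof.* For $\varepsilon\in(0,1/2)$, consider the responses $y_i^\varepsilon=(1-\varepsilon)Y_i+\varepsilon/2$. They form our model with $\alpha=1-\varepsilon$, $\theta_P=0$ and $\beta_P=0$. Proposition 8 applies to their fit $\hat w^\varepsilon$, and gives $\|\hat w^\varepsilon\|^2\to s_\varepsilon^2:=E\xi_\varepsilon^2$. The minimised loss is at most $n\log2$, so part (ii) and (3) give
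$$E(\bar Y\eta_\varepsilon)_-\le2\log2 .$$

We claim that $\sup_\varepsilon s_\varepsilon<\infty$. Otherwise, along a sequence with $s_\varepsilon\to\infty$, the variables $\xi_\varepsilon/s_\varepsilon$ converge to some $\bar\xi=X+\bar\sigma G$ with $X\in\mathcal V$, $\bar\sigma\ge0$ and $E\bar\xi^2=1$. We have
$$\lambda_\varepsilon|R_\varepsilon|\ge(\bar Y\xi_\varepsilon)_--(\bar Y\eta_\varepsilon)_- ,$$
and the last term divided by $s_\varepsilon$ tends to zero in probability. Fatou's lemma and the last equation of (2) give
$$\kappa\bar\sigma^2\ge E(\bar Y\bar\xi)_-^2 .$$
If $\bar\sigma>0$, this implies $\kappa\ge\kappa_*$. If $\bar\sigma=0$, the left side is zero and the right side is positive. Both are impossible, which proves the claim.

Hence there is one $M$ such that $\|\hat w^\varepsilon\|\le M$ whp for each fixed $\varepsilon$. By (G1),
$$\|\nabla L(\hat w^\varepsilon)\|=\|Z^\top(y^\varepsilon-Y)\|\le C_1\varepsilon n .$$
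Fix $\varepsilon$ small and apply (13). ∎

Thus (H) implies (C), and Proposition 8 holds under (H).

**Proof of Theorem 1(c).** Lemma 7 shows that (2) has no solution. Suppose that, along a subsequence, a minimiser of norm at most $M$ exists with probability bounded away from zero. Let $\mathcal G$ be the intersection of this event with (G1)–(G4). On $\mathcal G$, (13) gives $L\ge3n$ on a sphere of fixed radius.

By (7), whp the data differ from a point of $\mathcal G$ in at most $n^{2/3}$ observations. By (6), (C) holds along the subsequence. Proposition 8, applied along it, produces a solution of (2), a contradiction. ∎

## 6. Proof of Theorem 2

The statements about $\hat\lambda$ and $\hat\sigma$ follow from Proposition 8. For the rest, write $\lambda,\sigma$ for $\lambda^*,\sigma^*$. Passing to subsequences, we may assume that $B_I$ converges.

Let $A_I$, with rows $a_{iI}$, consist of the tested columns. Let $Z^\circ$ be the rest of $Z$, and put $T_i^\circ=T_i-B_I^\top a_{iI}/\sqrt p$. Let $P^\circ$ be the model in which $\beta_{0,I}$ is replaced by zero and the prior is unchanged. Steps 1–3 take place under $P^\circ$, where $A_I$ is independent of $\mathcal F=\sigma(Z^\circ,Y_1,\dots,Y_n)$.

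The design $Z^\circ$ with responses $y_i^\circ=\alpha Y_i+(1-\alpha)\rho'(T_{i2}^\circ)$ is again an instance of our model, with the same limits. In this section $\eta^\circ,R^\circ,D,H,\Pi$ refer to its fit, to which Proposition 8 applies. The function $\mathfrak B$ is based at $\eta^\circ$.

Fix $u\in\mathbb R^k$, and put $h=A_Iu/\sqrt p$ and $e=y-y^\circ$. Let $\mathcal P(u)=\inf_{\beta_I=u}L$. Since $Z^{\circ\top}R^\circ=0$,
$$\mathcal P(u)-\mathcal P(0)=R^{\circ\top}h+J(h,e)-J(0,e),\tag{14}$$
where
$$J(h,e)=\inf_\Delta\big\{\mathfrak B(h+Z^\circ\Delta)-e^\top(h+Z^\circ\Delta)\big\}.$$

**Step 1: linearising the prior.** Put $m_i=a_{iI}^\top\beta_{P,I}/\sqrt p$ and $\gamma_i=(1-\alpha)\rho''(T_{i2}^\circ)$. For $\tau\in(0,1/4)$ define
$$e_i^\tau=\gamma_im_i1\{D_i\ge\tau\}.$$
Suppose a vector $f$ has independent coordinates given $\mathcal F$, with conditional means uniformly $O(1/n)$. Applying (G1) to its mean gives
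$$E\big[\|Z^{\circ\top}f\|^2\mid\mathcal F\big]\le C+\sum_i\|z_i^\circ\|^2E[f_i^2\mid\mathcal F].\tag{15}$$

Take $f=\rho'(\eta^\circ+h)-\rho'(\eta^\circ)-e$, or the same vector with $e^\tau$ in place of $e$. By Taylor's theorem, its conditional means and second moments are $O(1/n)$. So the objectives defining $J(h,e)$ and $J(h,e^\tau)$ have gradients of norm $O_P(\sqrt n)$ at zero. By (G3), both infima are attained at points of norm $O_P(n^{-1/2})$, uniformly in $\tau$.

Next take $f=e-e^\tau$. Since $|e_i-\gamma_im_i|\le\min(m_i^2,|m_i|)$, Lemma 4(a) gives, uniformly in $i$,
$$nE[f_i^2\mid\mathcal F]\le C1\{D_i<\tau\}+o(1).$$
Since $\rho''(t)\ge e^{-|t|}/4$, (G1) gives $\#\{i:D_i<\tau\}\le Cn/\log(1/(4\tau))$. By (15) and (G4),
$$E\big[\|f\|^2+n^{-1}\|Z^{\circ\top}f\|^2\mid\mathcal F\big]\le C/\log(1/(4\tau))+o(1).$$
Comparing the two objectives at their minimisers gives
$$|J(h,e)-J(h,e^\tau)|\le\|f\|\|h\|+\|Z^{\circ\top}f\|\,O_P(n^{-1/2}).$$
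Therefore, for every $\varepsilon>0$,
$$\lim_{\tau\to0}\limsup_nP^\circ\big(|J(h,e)-J(h,e^\tau)|>\varepsilon\big)=0 .\tag{16}$$

**Step 2: quadratic approximation.** Fix $\tau$, and apply Lemma 6 with $g=Z^{\circ\top}e^\tau$. The vector $t$ of that lemma has coordinates
$$t_i=h_i+\big(D^{1/2}Z^\circ H^{-1}z_i^\circ\big)^\top D^{-1/2}(e^\tau-Dh).$$
The $l$-th coordinate of $D^{-1/2}(e^\tau-Dh)$ is a linear form in $a_{lI}$ with coefficients $O_\tau(n^{-1/2})$. Also,
$$\|D^{1/2}Z^\circ H^{-1}z_i^\circ\|^2=z_i^{\circ\top}H^{-1}z_i^\circ\le\|z_i^\circ\|^2/(cn).$$
So $t_i$ is a linear form in the entries of $A_I$, with $\mathcal F$-measurable coefficients of squared norm at most $C_\tau(n^{-1}+n^{-2}\|z_i^\circ\|^2)$. By (G4) and Lemma 4(b), $\|t\|_3=o_P(1)$. This argument also covers $h=0$.

By Lemma 6, we may replace $\mathfrak B$ by its quadratic approximation at a cost of $o_P(1)$. The vector $(I-\Pi)h$ is $D$-orthogonal to the range of $Z^\circ$, so
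$$J(h,e^\tau)-J(0,e^\tau)=\tfrac12h^\top D(I-\Pi)h-e^{\tau\top}(I-\Pi)h+o_P(1).$$

**Step 3: the limiting profile.** The matrix $D^{1/2}(I-\Pi)D^{-1/2}$ is an orthogonal projection. Hence $D(I-\Pi)$ and $\operatorname{diag}(\gamma_i1\{D_i\ge\tau\})(I-\Pi)$ have bounded operator norms for fixed $\tau$. Lemma 4(c) gives
$$h^\top D(I-\Pi)h=\frac{\|u\|^2}{p}\sum_iD_i(1-\Pi_{ii})+o_P(1),$$
$$e^{\tau\top}(I-\Pi)h=\frac{u^\top\beta_{P,I}}{p}\sum_i\gamma_i1\{D_i\ge\tau\}(1-\Pi_{ii})+o_P(1).$$
By Proposition 8, in probability,
$$\frac1p\sum_iD_i(1-\Pi_{ii})\to\frac{EW}{\kappa}=\frac1\lambda,\qquad \frac1p\sum_i\gamma_i(1-\Pi_{ii})\to\frac{\mu_2}{\lambda}.$$
Let $\tau\to0$, using (16) and the bound on $\#\{i:D_i<\tau\}$. With $X_n=-\lambda A_I^\top R^\circ/\sqrt p=O_P(1)$, equation (14) becomes
$$\mathcal P(u)-\mathcal P(0)=\frac{\|u\|^2}{2\lambda}-\frac{u^\top(X_n+\mu_2\beta_{P,I})}{\lambda}+o_P(1).$$

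The function $\mathcal P$ is convex. By the convexity lemma [19], such a pointwise expansion holds uniformly on compact sets, and the minimiser is within $o_P(1)$ of the minimiser of the quadratic. Therefore
$$\hat\beta_I=X_n+\mu_2\beta_{P,I}+o_P(1),\qquad 2\Lambda_I(u_n)=\|\hat\beta_I-u_n\|^2/\lambda+o_P(1).\tag{17}$$

**Step 4: non-null coordinates.** Put $m_i^0=a_{iI}^\top\beta_{0,I}/\sqrt p$. The log-likelihood ratio of the observed data $(Z,Y_1,\dots,Y_n)$ is
$$\log\frac{dP}{dP^\circ}=\sum_i\big(Y_i-\rho'(T_{i1}^\circ)\big)m_i^0-\frac12\sum_i\rho''(T_{i1}^\circ)(m_i^0)^2+O(\|m^0\|_3^3).$$
Under $P^\circ$, the remainder is $o_P(1)$ by Lemma 4(b).

Let $\bar\beta=\lim\beta_{0,I}$ and $s^2=\|\bar\beta\|^2E\rho''(T_1)/\kappa$. By Lemma 4(c) and Proposition 8, the second sum tends to $s^2$. Given $\mathcal F$, both $X_n$ and the first sum are linear in $A_I$, with coefficients $O(n^{-1/2})$. Lindeberg's theorem and Proposition 8 show that $(X_n,\log dP/dP^\circ)$ converges under $P^\circ$ to a Gaussian vector with mean and covariance
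$$\begin{pmatrix}0\\-s^2/2\end{pmatrix},\qquad\begin{pmatrix}\sigma^2I_k&\mu_1\bar\beta\\ \mu_1\bar\beta^\top&s^2\end{pmatrix}.$$
Here we used $\lambda^2ER^2/\kappa=\sigma^2$, the identity $E(Y-\rho'(T_1))^2=E\rho''(T_1)$, and the definition of $\mu_1$.

By Le Cam's first and third lemmas [20, Chapter 6], $P$ is contiguous to $P^\circ$, and $X_n\Rightarrow N(\mu_1\bar\beta,\sigma^2I_k)$ under $P$. Contiguity transfers (17) to $P$, which proves the theorem. ∎

## 7. Proof of Theorem 1(a) and (b)

### Convergence in probability

Existence, uniqueness and the limit of $\hat\theta$ are already established. For bounded Lipschitz $f$, put $\bar f(b')=Ef(b'^\top\mu+\sigma^*G,b')$.

Theorem 2 with $k=2$ holds along every sequence of pairs with bounded signals. Hence
$$E\big[(f(\hat\beta_j,b_j)-\bar f(b_j))(f(\hat\beta_l,b_l)-\bar f(b_l))\big]\to0$$
uniformly over $j\ne l$ with $\|b_j\|,\|b_l\|\le K$. The fraction of indices with $\|b_j\|>K$ is at most $C/K^2$. It follows that $p^{-1}\sum_jf(\hat\beta_j,b_j)\to E\bar f(b)$ in $L^2$.

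Since $\Gamma(\mu-v^*)=0$, we have $b^\top\mu=b^\top v^*$ almost surely. The empirical law therefore converges weakly in probability to the stated limit. Its second moment converges by Proposition 8(i) and (A2). This gives convergence in $\mathcal W_2$ and proves (a).

### The exponential bound

Let $\ell^*=E\ell(\eta,y)$ at the solution of (2). By Proposition 8(ii), $L(\hat w)/n\to\ell^*$ in probability. Let $\mathcal G$ be the set of data $(x_i,a_i,U_i)_{i\le n}$ for which (G1)–(G4) hold and $\hat w$ exists with
$$\|\hat w\|\le M,\qquad \mathfrak d(\hat w)\le\delta_n,\qquad |L(\hat w)/n-\ell^*|\le\delta_n .$$
If $\delta_n\to0$ slowly enough, then $P(\mathcal G)\to1$.

Fix $\tau\in(0,1/4)$. Constants $C$ below do not depend on $\tau$. Choose $0<s\le\min(\tau^2,\varepsilon_0)$ so small that the following hold for large $n$.

1. There are at most $e^{\tau^2n}$ sets $J\subset\{1,\dots,p\}$ with $|J|\le sn$.
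2. For each such $J$, $\|B_J\|_F\le\tau^2\sqrt p$, and $\|\hat\beta_J\|\le\tau^2\sqrt p$ at every point of $\mathcal G$.
3. Outside an exponentially unlikely event, $\sum_{i\in S}\|x_i\|\le\tau n$ for all $|S|\le sn$.

Item 2 is possible because $\mathcal W_2$ convergence gives uniform integrability of squares. For item 3, apply Chernoff's bound to $\sum_i\|x_i\|1\{\|x_i\|>K\}$ with $K$ large, and then take $s\le\tau/(2K)$.

From now on we discard finitely many exponentially unlikely events.

**Lower bound, using rows.** Apply (7) with the $n$ observations as coordinates. The data differ in at most $sn$ observations from a point of $\mathcal G$, whose fit we call $\hat w'$. By (6), and (G3) for that point,
$$L(w)\ge n\ell^*+\tfrac12c_{M+1}n\|w-\hat w'\|^2-C\tau n\qquad\text{for }\|w\|\le M+1.\tag{18}$$
Also $Z$ has full column rank, by (G2) for the shared rows.

**Upper bound, using columns.** Apply (7) with the $p$ columns of $A$ and the $n$ pairs $(x_i,U_i)$ as coordinates. This gives a point of $\mathcal G$, denoted by double primes, that differs from the data only in columns $j\in J$ and pairs $i\in S$, where $|J|,|S|\le sn$.

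We first compare the responses. For $i\notin S$,
$$T_i-T_i''=B_J^\top(a_{iJ}-a_{iJ}'')/\sqrt p .$$
For any fixed $J$ with $|J|\le sn$, item 2 and Chebyshev's inequality give
$$P\big(\|B_J^\top a_{iJ}\|/\sqrt p>\tau/2\big)\le4\tau^2\le\tau .$$
By Hoeffding's inequality and item 1, this event occurs for at most $2\tau n$ indices $i$, simultaneously for all such $J$, except with probability $e^{-\tau^2n}$. For $A''$, (G1) and item 2 bound the corresponding count by $C\tau n$. Applying (5) outside $S$ now gives $\|y-y''\|_1\le C\tau n$.

Let $\tilde w$ be $\hat w''$ with its slopes in $J$ set to zero. The changed columns do not enter $Z\tilde w$, however large their entries are. Therefore
$$L(\tilde w)\le L''(\tilde w)+(y''-y)^\top Z''\tilde w+M\sum_{i\in S}\|x_i-x_i''\| .$$
We bound the three terms using (G1) for $Z''$ and items 2 and 3. The first is at most $L''(\hat w'')+C\tau^2n$, the second is at most $C\sqrt\tau\,n$, and the third is at most $C\tau n$. Hence
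$$L(\tilde w)\le n\ell^*+C\sqrt\tau\,n,\qquad \|\tilde w\|\le M.\tag{19}$$

**Conclusion.** The closed convex set $\{w:L(w)\le L(\tilde w)\}$ contains $\tilde w$. By (18) and (19), its intersection with the ball of radius $M+1$ lies within $C\tau^{1/4}$ of $\hat w'$. For small $\tau$, this intersection avoids the boundary of the ball, so by convexity it is the whole set.

Thus a minimiser $\hat w$ exists and satisfies $\|\hat w-\hat w'\|\le C\tau^{1/4}$. It is unique because $Z$ has full column rank. Since $\mathfrak d$ is 2-Lipschitz, $\mathfrak d(\hat w)\le\delta_n+C\tau^{1/4}$. Taking $\tau$ small proves (b). ∎

## 8. Proof of Corollary 3

We whiten and rotate, as in [4]. Let $E_I$ be the $k\times p$ matrix selecting the coordinates in $I$. The rows of $C_I^{1/2}E_I\Sigma_n^{-1/2}$ are orthonormal. Complete them to an orthogonal matrix $O$.

The change of variables $\tilde\beta=\sqrt p\,O\Sigma_n^{1/2}\beta$ gives our model with standard Gaussian $A$. The first $k$ coordinates of $\tilde\beta$ are $\sqrt p\,C_I^{1/2}\beta_I$.

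The first $k$ rows of the transformed signal matrix are bounded. The remaining rows therefore have Gram matrix $p\Gamma_n'$ with $\Gamma_n'\to\Gamma$. By the freedom in choosing $O$, we may take these rows to form any matrix with that Gram matrix. Choose $\sqrt p\,N(\Gamma_n')^{1/2}$, where the two columns of $N$ are normalised indicators of disjoint, nearly equal halves of the remaining coordinates. These rows take two values, each convergent, so (A2) holds. Theorems 1 and 2 now apply. ∎
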